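\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{mainTheorem}{Theorem}
\renewcommand{\themainTheorem}{\Alph{mainTheorem}}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[subsection]{Example}
\newtheorem*{caution}{Caution}
\numberwithin{equation}{section}
\makeatletter\let\c@equation\c@subsection\makeatother
\newcommand{\kk}{\Bbbk}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fg}{\mathfrak g}
\newcommand{\cB}{\mathcal B}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\sT}{\mathsf T}
\newcommand{\sU}{\mathsf U}
\newcommand{\sC}{\mathsf C}
\newcommand{\sD}{\mathsf D}
\newcommand{\con}{T^*_XX_w}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\pr}{pr}
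\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\hgt}{ht}

\title[Prime Ideals of Conormal Varieties]{Prime Ideals of Conormal Varieties on the Cominuscule Grassmannian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a cominuscule Grassmannian, and let $\pi$ and $\mu$ be the structure map and the Springer map of $T^*X$. We find generators for the prime ideal of every irreducible closed Borel-stable subvariety $Z\subset T^*X$, and deduce that $Z=\pi^{-1}(\pi(Z))\cap\mu^{-1}(\mu(Z))$ as schemes. For conormal varieties of Schubert varieties, this proves a conjecture of Singh in all types, including the symplectic Grassmannian. In types A and C, we show that Pl\"ucker coordinates and explicit minors generate the ideal of the conormal variety, and that minors generate the ideal of every square-zero orbital variety.
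\end{abstract}
\maketitle

Throughout, $G$ is a simply connected simple group over an algebraically closed field $\kk$ of \emph{good characteristic}. Fix a Borel subgroup $B$ and a cominuscule Grassmannian $X=G/P$. Write $\pi:T^*X\to X$ for the structure map and $\mu:T^*X\to\fg$ for the Springer map. By a \emph{$B$-variety} we mean an irreducible closed $B$-stable subvariety. The main examples are the conormal variety $\con$ of a Schubert variety $X_w$, and its image under $\mu$, which is an orbital variety.

Singh \cite{Si} gave rank conditions for $\con$ as a subset of $T^*X$ in types A and C, and conjectured that
\[
\con=\pi^{-1}(X_w)\cap\mu^{-1}(\mu(\con))
\]
for every cominuscule $X$. In arbitrary type, he proved this as an equality of sets when $X_w$ is smooth. Using \cite{LS}, he proved it as an equality of schemes when the opposite Schubert variety is smooth. He asked when it holds for schemes in general, and whether it holds in types D and E.

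\medskip
We show that it always holds. Let $r$ be the rank of $X$ as a Hermitian symmetric space, and set
\[
R=\bigoplus_{m\ge0}H^0(T^*X,\pi^*\cO_X(m)).
\]
This ring contains the space $H_0=H^0(X,\cO_X(1))$ of Pl\"ucker coordinates. It also contains certain $G$-modules $H_1,\dots,H_r$ of functions on $\mu(T^*X)$, see \S\ref{contraction}. In types A and C, $H_k$ is the span of the $k\times k$ minors.

\begin{mainTheorem}\label{A}
Let $Z\subset T^*X$ be a $B$-variety. Its prime ideal $\cI(Z)\subset R$ is generated by the spaces $\cI(Z)\cap H_k$, $0\le k\le r$, each of which is spanned by part of the dual canonical basis. Consequently, we have an equality of schemes,
\[
Z=\pi^{-1}(\pi(Z))\cap\mu^{-1}(\mu(Z)).
\]
\end{mainTheorem}

\medskip
Next, let $X$ be the Grassmannian of $d$-planes in $\kk^n$, or of Lagrangian subspaces of $\kk^n$ with $n=2d$. We take $B$ to be upper triangular, and write points of $T^*X$ as pairs $(V,x)$ with $\im x\subset V\subset\ker x$. Let $x_{(i,j]}$ be the block of $x$ with rows and columns $i+1,\dots,j$. For $w\in W^P$, put $\Omega=\{w(1),\dots,w(d)\}$ and
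\[
\rk_w(i,j)=\min_{i\le m\le j}\bigl(|(i,m]\cap\Omega|+|(m,j]\setminus\Omega|\bigr).
\]
Subsets of equal size are compared entrywise, after sorting.

\begin{mainTheorem}\label{B}
The ideal sheaf of $\con$ in $T^*X$ is generated by
\begin{enumerate}
\item the Pl\"ucker coordinates $p_I(V)$ with $I\not\le\Omega$,
\item the entries $x_{ab}$ with $a\ge b$,
\item the minors of size $\rk_w(i,j)+1$ of $x_{(i,j]}$, for $0\le i<j\le n$.
\end{enumerate}
\end{mainTheorem}

\begin{caution}
The bounds in \cite[Theorem B]{Si} use only two values of $m$ for each block. These do not suffice, even set-theoretically; see Example~\ref{counter}.
\end{caution}

\medskip
Theorem~\ref{B} follows from Theorem~\ref{A} and a result on orbital varieties. For $G=SL_n$ or $Sp_n$, let $\cO$ be the reduced variety of all $x\in\fg$ with $x^2=0$. Let $\fu_B$ be the Lie algebra of the unipotent radical of $B$.

\begin{mainTheorem}\label{C}
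Let $Z\subset\cO\cap\fu_B$ be a $B$-variety, and let $\rk_Z(i,j)$ be the generic rank of $x_{(i,j]}$ on $Z$. The prime ideal of $Z$ in $\kk[\cO]$ is generated by the entries $x_{ab}$ with $a\ge b$, and the minors of size $\rk_Z(i,j)+1$ of the blocks $x_{(i,j]}$.
\end{mainTheorem}

Up to radical, such equations are due to Melnikov \cite{Me} in type A, and to Barnea and Melnikov \cite{BM} in type C. The conormal varieties of generic determinantal varieties were treated scheme-theoretically by Strickland \cite{St} and by Mehta and Trivedi \cite{MT}; see also the recent work of Bogdanova and Lee \cite{BL}.

\medskip
Type C is the hardest case, because intersections of $B$-varieties need not be reduced there. For example, $x_{11}$ and the determinant of a symmetric $2\times2$ matrix generate a non-radical ideal. Marberg and Pawlowski \cite{MP} discuss this obstruction for symmetric matrices.

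We degenerate $R$ to a multi-cone over a flag variety, as in \cite{Gr}, and move $Z$ by minimal parabolic subgroups, as in \cite{RS,Br}. The limit of $Z$ is often non-reduced, but we show that its ideal is spanned by dual canonical basis vectors. Lusztig's based modules \cite{Lu} then reduce Theorem~\ref{A} to a count in one cotangent fibre. The induction is in the spirit of Knutson and Miller \cite{KM}. In type C, the count uses the column moves of Lascoux and Sch\"utzenberger \cite{LaS} and an insertion algorithm of Marberg and Zhang \cite{MZ}.

\section{The Coordinate Ring of the Cotangent Bundle}

In this section, we describe $R$ as a $G$-module, and relate the $B$-varieties in $T^*X$ to those in a fibre. For good filtrations we refer to \cite[II.4]{Ja}.

\subsection{Notation}
Fix a maximal torus $T\subset B$, with Weyl group $W$. Let $P_i$ be the minimal parabolic subgroup of the simple reflection $s_i$. Let $L\supset T$ be the Levi subgroup of $P$, and $\fu$ the Lie algebra of the unipotent radical of $P$. This radical is abelian and acts trivially on $\fu$. We regard $\fu$ as the fibre of $T^*X=G\times^P\fu$ over the base point.

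We write $V(\lambda)$ for the Weyl module of highest weight $\lambda$, and set $H(\lambda)=V(\lambda)^*$. The corresponding $L$-modules are $V_L(\lambda)$ and $H_L(\lambda)$.

Let $\gamma_1>\dots>\gamma_r$ be the cascade of $\fu$: each $\gamma_k$ is the highest root of $\fu$ strongly orthogonal to its predecessors. Put $\lambda_k=\gamma_1+\dots+\gamma_k$ for $k\ge1$, and let $\lambda_0$ be the fundamental weight defining $P$. For $a\in\mathbb N^{r+1}$, set
\[
\lambda_a=\sum a_k\lambda_k,\qquad \deg a=\Bigl(a_0,\sum ka_k\Bigr).
\]
Let $R_{m,\delta}$ be the space of sections of $\pi^*\cO_X(m)$ of degree $\delta$ along the fibres.

\begin{lemma}\label{good}
The module $R_{m,\delta}$ has a good filtration whose factors are the $H(\lambda_a)$ with $\deg a=(m,\delta)$, each occurring once. The map $\mu^*:\kk[\fg]_\delta\to R_{0,\delta}$ is surjective.
\end{lemma}
\begin{proof}
In good characteristic, $\kk[\fg]_\delta$ has a good filtration for $G$ \cite{AJ}, hence for $L$. Its extreme eigenspace for the connected centre of $L$ is $\kk[\fu]_\delta$, which therefore has a good filtration too. By Schmid's character formula \cite{Sc}, the factors are the $H_L(\lambda_a)$ with $\deg a=(0,\delta)$, each occurring once. These weights are dominant for $G$, since any two roots of $\fu$ pair non-negatively. Inducing from $P$ to $G$ and applying Kempf vanishing gives the first claim.

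The kernel of $\mu^*$ is the largest submodule of $\kk[\fg]_\delta$ that meets the extreme eigenspace trivially. The quotient is thus filtered by those factors $H(\lambda)$ of $\kk[\fg]_\delta$ which meet that eigenspace. Each meets it in $H_L(\lambda)$, so the quotient has the dimension of $R_{0,\delta}$.
\end{proof}

\subsection{The Contraction}\label{contraction}
Choose a real linear form $\hgt$ that is injective on the weight lattice and positive on the simple roots. Arrange the filtration of $R_{m,\delta}$ by increasing $\hgt(\lambda_a)$. Its term $R_{\le a}$ is the largest submodule all of whose weights $-\eta$ satisfy $\hgt(\eta)\le\hgt(\lambda_a)$. Hence $R_{\le a}R_{\le a'}\subset R_{\le a+a'}$, and we obtain a ring
\[
A=\gr R=\bigoplus_aH(\lambda_a).
\]
Highest weight vectors of $A$ lift to highest weight vectors of the domain $R$. So the product $H(\lambda_a)\otimes H(\lambda_{a'})\to H(\lambda_{a+a'})$ is a non-zero multiple of the Cartan product, cf.\ \cite{Gr}. The same construction for $L$ gives $A_L=\gr\kk[\fu]$.

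For $1\le k\le r$, the least $\lambda_a$ of degree $(0,k)$ is $\lambda_k$. We let $H_k\cong H(\lambda_k)$ be the bottom term of $R_{0,k}$, and put $H_0=R_{1,0}$. These modules lie in both $R$ and $A$.

\begin{lemma}\label{fibre}
Let $Z\subset T^*X$ be a $B$-variety. Then $Z$ is conical, and $\pi(Z)=X_w$ for some $w\in W^P$. If $w=s_{i_1}\cdots s_{i_l}$ is reduced, then $Z=P_{i_1}\cdots P_{i_l}Z_0$ for some $B$-variety $Z_0\subset\fu$.
\end{lemma}
\begin{proof}
Let $BwP/P$ be the dense cell in $\pi(Z)$, and put $Z_0=\{x\in\fu\mid(w,x)\in Z\}$. Over this cell $Z$ is a product with fibre $Z_0$, so $Z_0$ is irreducible. Since $w(B\cap L)w^{-1}\subset B$, it is $B$-stable. In particular it is stable under the centre of $L$, hence conical. Finally, $Z=\overline{BwBZ_0}=P_{i_1}\cdots P_{i_l}Z_0$. This set is conical, so $\pi(Z)$ is closed.
\end{proof}

For $Z=\con$, the variety $Z_0$ is the linear space $\fu\cap w^{-1}\fu_B$.

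\section{Submodules Adapted to the Canonical Basis}

In this section, we isolate a class of $B$-modules on which passing to the largest $P_i$-submodule commutes with sums and with Cartan multiplication. Everything applies equally to $L$.

\subsection{Based Modules}
We use based modules $(M,\cB)$ over the quantum group, in the sense of \cite[Ch.~27]{Lu}. Put $\mathcal A=\mathbb Z[v,v^{-1}]$. Specializing $\mathcal A\cB$ at $v=1\in\kk$ gives a $G$-module, which we also call $M$. We need the following facts.
\begin{enumerate}
\item A simple based module is a $V(\lambda)$ with its canonical basis $\cB(\lambda)$. A based module remains based over a Levi subgroup. The isotypic components whose highest weights lie in a given upward closed set span a based submodule. Quotients by based submodules are based. An integral bar-invariant vector congruent at $v=\infty$ to an element of $\cB$ equals that element. See \cite[\S27.1]{Lu}.
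\item A tensor product $M\otimes M'$ is based, with basis indexed by $\cB\times\cB'$. This is the unique basis which is unitriangular and congruent at $v=\infty$ to the pure tensors, and which is fixed by $\Psi=\Theta\circ(\bar{\ }\otimes\bar{\ })$. See \cite[\S27.3]{Lu}.
\end{enumerate}
We write tensor factors in the order opposite to \cite{Lu}. Thus the quasi-$R$-matrix $\Theta$ acts on the \emph{first} factor through the generators $E_i$, and crystals follow Kashiwara's tensor rule.

Call $C\subset\cB$ \emph{closed} if $\mathbb Q(v)C$ is stable under all $E_i$. Its annihilator $C^\perp\subset M^*$ is then a $B$-submodule, which we call \emph{adapted}. Let $t_i(b)$ be the top of the $i$-string through $b$ in the crystal, and put $D_iC=t_i^{-1}(C)$. For a $B$-submodule $N$ of a $G$-module, let $\partial_iN$ be its largest $P_i$-submodule.

\begin{lemma}\label{string}
If $C$ is closed, then $D_iC$ is closed, and $\partial_i(C^\perp)=(D_iC)^\perp$.
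\end{lemma}
\begin{proof}
Regard $M$ as a based module for the rank one subalgebra indexed by $i$. Assuming only that $\mathbb Q(v)C$ is $E_i$-stable, we claim that
\[
\sum_jF_i^{(j)}\mathcal AC=\mathcal A\,D_iC.
\]
This is clear for $C=\emptyset$. Otherwise, choose $b\in C$ of largest weight. Then $E_ib=0$, so $F_i^{(j)}b=\tilde f_i^jb$. The non-zero vectors of this form are integral, bar-invariant, and congruent to basis elements. Hence they lie in $\cB$. They form a string with top $b$, and span a based submodule. The claim follows by induction, applied to the quotient.

The left side is stable under every $E_{i'}$, because $E_{i'}$ commutes with $F_i$ for $i'\neq i$. After specializing, the claim says that $D_iC$ spans the $P_i$-module generated by $C$. Now take annihilators.
\end{proof}

\begin{corollary}\label{formal}
The following operations preserve adapted submodules, and commute with $\partial_i$ on them:
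\begin{enumerate}
\item sums and intersections;
\item the map $N\mapsto N\otimes M'^*$, for $M'$ based;
\item images and preimages under the dual of a based inclusion or of a based quotient map.
\end{enumerate}
\end{corollary}
\begin{proof}
Parts (1) and (3) hold because $t_i^{-1}$ commutes with Boolean operations, and the basis of a based submodule is a union of strings. For (2), let $C$ be closed. Then $\mathcal AC\otimes\mathcal A\cB'$ is stable under $\Psi$ and the $E_i$. It is therefore spanned by the basis elements indexed by $C\times\cB'$, and this set is closed. The tensor rule gives $D_i(C\times\cB')=D_iC\times\cB'$.
\end{proof}

\subsection{First Factors}
Suppose $\nu$ and $\lambda-\nu$ are dominant. The inclusion $V(\lambda)\subset V(\nu)\otimes V(\lambda-\nu)$ is based. Taking the first factor defines a map $\pr_\nu:\cB(\lambda)\to\cB(\nu)$. For closed $C\subset\cB(\nu)$, the Cartan product satisfies
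\begin{equation}\label{cartan}
C^\perp\cdot H(\lambda-\nu)=(\pr_\nu^{-1}C)^\perp.
\end{equation}
By Corollary~\ref{formal}, this operation also commutes with $\partial_i$.

Let $b_\lambda$ be the highest basis element. For $u=s_{i_1}\cdots s_{i_l}$ reduced, the set $\cB_u(\lambda)=D_{i_1}\cdots D_{i_l}\{b_\lambda\}$ is a basis of the Demazure module. Every $b\in\cB(\lambda)$ has an \emph{initial direction} $\kappa(b)\in W/W_\lambda$, characterized by
\[
b\in\cB_u(\lambda)\iff\kappa(b)\le uW_\lambda,
\]
see \cite{Ka,Li}. The canonical basis $\cB_L(\lambda)$ of $V_L(\lambda)$ consists of the $b\in\cB(\lambda)$ for which $\lambda-\wt b$ is a sum of roots of $L$.

\begin{lemma}\label{key}
We have $\kappa(\pr_\nu b)=\kappa(b)W_\nu$. If $\lambda=\sum\nu_j$ with $\nu_j$ dominant, and $\pr_{\nu_j}b\in\cB_L(\nu_j)$ for all $j$, then $b\in\cB_L(\lambda)$.
\end{lemma}
\begin{proof}
Let $w_\nu$ be the longest element of $W_\nu$. We first show that $\pr_\nu^{-1}(b_\nu)=\cB_{w_\nu}(\lambda)$. The left side contains $b_\lambda$ and is fixed by $D_i$ for $s_i\in W_\nu$, which gives one inclusion.

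For the other, we may work over $\mathbb C$. An element of the left side has the form $b=b_\nu\otimes\xi$. The split Casimir operator acts on $V(\lambda)$ by the scalar $(\nu,\lambda-\nu)$. Applying it to $b$ and projecting to $b_\nu\otimes V(\lambda-\nu)$ gives $(\nu,\wt\xi)b$. Hence $\lambda-\wt b$ is a sum of simple roots orthogonal to $\nu$, as required.

Applying the $D_i$, we get $\pr_\nu^{-1}\cB_u(\nu)=\cB_{uw_\nu}(\lambda)$ for $u$ minimal in $uW_\nu$. This proves the first claim. For the second, let $u$ represent $\kappa(b)$. Then $u\nu_j\in W_L\nu_j$ for all $j$, so $\lambda-u\lambda$ is a sum of roots of $L$. Now use $u\lambda\le\wt b\le\lambda$.
\end{proof}

\section{Reduction to a Cotangent Fibre}

In this section, we reduce Theorem~\ref{A} to a count on $\fu$, and carry out the count outside type C.

Put $N_k(Z)=\cI(Z)\cap H_k$, and write $\pr_k$ for $\pr_{\lambda_k}$. Call a $B$-variety $Z\subset T^*X$ \emph{standard} if $N_0(Z),\dots,N_r(Z)$ are adapted and generate the ideal $\gr\cI(Z)\subset A$. They then generate $\cI(Z)$ as well.

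\begin{proposition}\label{raise}
If $Z$ is standard, then $P_iZ$ is standard, and $N_k(P_iZ)=\partial_iN_k(Z)$.
\end{proposition}
\begin{proof}
We have $\cI(P_iZ)=\partial_i\cI(Z)$. This gives the formula, and Lemma~\ref{string} shows that $N_k(P_iZ)$ is adapted. The ideal $\cJ=\gr\cI(Z)$ has components
\[
\cJ_a=\sum_{a_k>0}N_k(Z)\cdot H(\lambda_a-\lambda_k).
\]
By Corollary~\ref{formal}, $\partial_i\cJ$ is generated by the $\partial_iN_k(Z)$. Hence $\partial_i\cJ\subset\gr\cI(P_iZ)$. The reverse inclusion holds because $\gr\cI(P_iZ)$ is a $P_i$-submodule of $\cJ$.
\end{proof}

\subsection{Good Elements}
Let $Z\subset\fu$ be a $B$-variety. Suppose we are given closed sets $C_k\subset\cB_L(\lambda_k)$, $1\le k\le r$, such that $C_k^\perp$ vanishes on $Z$. Let $\cJ_L\subset A_L$ be the ideal generated by the $C_k^\perp$. For $a_0=0$, call $b\in\cB_L(\lambda_a)$ \emph{good} if $\pr_kb\in C_k$ whenever $a_k>0$. By \eqref{cartan}, the good elements index a basis of $A_L/\cJ_L$. This ring maps onto $\gr\kk[Z]$.

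\begin{lemma}\label{count}
Suppose that for each $\delta$ there are at most $\dim\kk[Z]_\delta$ good elements of degree $\delta$. Then $Z$ is standard, and $N_k(Z)=C_k^\perp$.
\end{lemma}
\begin{proof}
Put $C_0=\cB_L(\lambda_0)=\{b_{\lambda_0}\}$, and let $\cJ\subset\gr\cI(Z)$ be generated by $C_0^\perp,\dots,C_r^\perp$. By \eqref{cartan} and Lemma~\ref{key}, a basis of $A/\cJ$ is indexed by the $b\in\cB_L(\lambda_a)$ with $\pr_kb\in C_k$ whenever $a_k>0$. Since $\lambda_0$ is a character of $L$, their number in degree $(m,\delta)$ does not depend on $m$. Thus
\[
\dim(A/\cJ)_{m,\delta}\le\dim\kk[Z]_\delta=\dim(R/\cI(Z))_{m,\delta},
\]
which forces $\cJ=\gr\cI(Z)$.
\end{proof}

\begin{proposition}\label{notC}
If $G$ is not of type C, every $B$-variety $Z\subset\fu$ is standard.
\end{proposition}
\begin{proof}
Suppose first that $G$ is simply laced. The modules $V_L(\lambda_k)$, $k\geq1$, are as follows:
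\begin{itemize}
\item $\wedge^k\otimes(\wedge^k)^*$ for Grassmannians, and $\wedge^{2k}$ for spinor varieties;
\item the vector and trivial modules for even quadrics;
\item modules of dimensions $16,10$ for $\mathsf E_6$, and $27,27,1$ for $\mathsf E_7$.
\end{itemize}
In each case the weights form one $W_L$-orbit. Let $p_\eta$ be the coordinate dual to the basis element of weight $\eta$. Let $C_k$ consist of the basis elements whose coordinate is non-zero on $Z$. Each $E_i$ sends a basis element to a basis element or to zero. As $Z$ is $B$-stable, $C_k$ is closed.

Let $b\in\cB_L(\lambda_a)$ be good, with initial direction $u\in W_L$. For $a_k>0$, Lemma~\ref{key} shows that $\pr_kb$ has weight $u\lambda_k$. Since $Z$ is irreducible, $\prod p_{u\lambda_k}^{a_k}$ is non-zero on $Z$. This product spans the weight space $-u\lambda_a$ of $\kk[\fu]_{\le a}$. So the $B$-submodule $(\gr\kk[Z])_a^*\subset V_L(\lambda_a)$ contains the extremal vector of weight $u\lambda_a$. It then contains the Demazure module, and hence $b$. Lemma~\ref{count} applies.

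In type B, $\fu$ is a quadratic space with form $\mathsf q$, and $A_L=\kk[\fu]/(\mathsf q)\otimes\kk[\bar{\mathsf q}]$. The span $F$ of $Z$ belongs to the $B$-stable complete flag of $\fu$, and $Z$ is either $F$ or the reduced quadric $F\cap\{\mathsf q=0\}$. Let $C_1$ be the basis of $F$. Let $C_2$ be empty if $\mathsf q|_Z=0$, and a single point otherwise. Then $A_L/\cJ_L$ is $\kk[F]/(\mathsf q)$ in the first case, and $\kk[F]/(\mathsf q)\otimes\kk[\bar{\mathsf q}]$ in the second. In both cases it has the Hilbert series of $\kk[Z]$.
\end{proof}

\section{The Symplectic Grassmannian}

In this section, we carry out the count for $G=Sp_{2d}$, and complete the proof of Theorem~\ref{A}.

Here $\fu$ is the space of symmetric $d\times d$ matrices, on which $L=GL_d$ acts by congruence. In this section only, we number the basis so that $B\cap L$ is \emph{lower} triangular. The module $H_L(\lambda_k)$ is spanned by the $k\times k$ minors $\Delta_{I,J}$. Those for which $I,J$ are the columns of a semistandard tableau form a basis \cite{DP}. We write $[p]=\{1,\dots,p\}$.

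\subsection{Tableaux}
The crystal $\cB_L(\lambda_a)$ consists of the semistandard tableaux with $2a_k$ columns of length $k$. We identify a tableau with the Knuth class of its word, reading the columns upwards and from left to right. Tensor product is concatenation, and $\tilde e_i$ changes a letter $i$ into $i+1$.

Given a subset of the columns of a tableau $\sT$, there is a unique factorization $\sT=\sT_1\sT_2$ in which $\sT_1$ has the chosen column lengths and $\sT_2$ has the others. We call $\sT_1$ a \emph{left factor}. In particular, $\pr_k\sT$ is the left factor with two columns of length $k$.

Left factors are computed by jeu de taquin, see \cite{LaS} and \cite[A.5]{F2}. Let $K,K'$ be adjacent columns that form a tableau. List their letters in increasing order, those of $K$ first in case of ties. Read the letters of $K$ as opening brackets and those of $K'$ as closing brackets; all of the latter are matched. Moving any number of the smallest unmatched letters from $K$ to $K'$ preserves the Knuth class.

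Moving all the unmatched letters exchanges the two lengths, and we then say that $K'$ \emph{passes through} $K$. The new left column is the set of matched letters of $K$, which grows when $K'$ grows. To find a left factor, pass the chosen columns to the front in turn. All these moves commute with the crystal operators.

\subsection{The Numbers $\sigma_{p,q}$}
For a word and integers $0\le p\le q$, define $\sigma_{p,q}$ to be the number of letters $\le p$, plus the greatest length of a strictly decreasing subword with letters in $(p,q]$. This is a Knuth invariant. Deleting a letter lowers it by $0$ or $1$.

\begin{lemma}\label{minors}
The set $C=\{b\in\cB_L(\lambda_k)\mid\sigma_{p,q}(b)\le k+s\}$ is closed. Its annihilator in $H_L(\lambda_k)$ is spanned by the minors $\Delta_{I,J}$ with
\[
|I\cap[p]|+|J\cap[q]|>k+s.
\]
These vanish whenever the upper left $p\times q$ block has rank at most $s$.
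\end{lemma}
\begin{proof}
The last claim follows by Laplace expansion. Fix the total number $e$ of indices $\le p$, and put $c=k+s-e$. The condition on minors becomes $|J\cap(p,q]|>c$.

Restrict to the subgroup $GL_{q-p}$ acting on the indices in $(p,q]$. By Schensted's theorem, $C$ spans the based submodule whose highest weights have at most $c$ rows. Our minors span a $GL_{q-p}$-module all of whose weights have more than $c$ non-zero entries. Hence they annihilate $C$.

Now reorder the alphabet so that $(p,q]$ comes first. By the branching rule, $\dim C^\perp$ is the number of tableaux, for the new order, whose first column has more than $c$ letters from $(p,q]$. The corresponding minors are independent, and are among ours. So our minors span $C^\perp$.

This span is $B$-stable, in particular over $\mathbb C$. In type A, the $E_i$ act on the canonical basis with coefficients in $\mathbb N[v,v^{-1}]$ \cite[Theorem 22.1.7]{Lu}. A coefficient that vanishes at $v=1$ is therefore zero, and $C$ is closed.
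\end{proof}

\subsection{Insertion}\label{insertion}
Let $\sT'$ be a tableau with distinct letters and even row lengths. Let $i<z$ be two further letters, with $z$ larger than all others. Row-insert $i$ to get a tableau $\sU=\sT'i$, whose new box lies in row $h$. Append $z$ to row $h$ to get a tableau $\sT$, again with even rows. The step is reversible.

Inserting the arcs of a perfect matching in the order of their larger endpoints thus gives a bijection from perfect matchings to standard tableaux with even rows. This is the column Beissinger insertion of \cite{MZ}.

Fix $p\le q$, and write $\sigma=\sigma_{p,q}$. For $\sT$ with even rows, put
\[
\rho(\sT)=\max_k\bigl(\sigma(\pr_k\sT)-k\bigr).
\]
Here $k$ runs over the column lengths of $\sT$ and over $k=0$, for which the factor is empty.

\begin{lemma}\label{monotone}
In the insertion step, $\rho(\sT)\ge\rho(\sT')$.
\end{lemma}
\begin{proof}
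\emph{Step 1: comparing $\sU$ with $\sT$.}
If $\sU$ has at least two columns of length $k$, then $\pr_k\sU$ is defined. It equals $\pr_k\sT$, because $z$ is never matched as an opening bracket.

Let $\sD$ be the left factor of $\sU$ with column lengths $h,h-1$. Pass to the front the two columns of $\sT$ that contain the new boxes, and do the same after deleting $z$. We see that $\sD$ is $\pr_h\sT$ with one letter deleted. Hence $\rho(\sT)\ge\sigma(\sD)-h$.

\emph{Step 2: comparing $\sT'$ with $\sU$.}
Let $k>0$ be a column length of $\sT'$, and put $\sC=\pr_k\sT'$. There are two cases.
\begin{enumerate}
\item[(a)] $\sU$ has at least two columns of length $k$. We claim that $\sC=\pr_k\sU$.
\item[(b)] Otherwise $h=k+1$. Let $j<k$ be the next column length of $\sT'$, possibly $0$. By passing columns, write $\sU=K_1K_2K_3K_4\sU_0$, where the $K$'s have lengths $k,k+1,j,j$. Thus $\sD=K_1K_2$. Let $\beta$ be the smallest letter of $K_2$ not matched by $K_3$. We claim that $\sC=K_1(K_2\setminus\beta)$.
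\end{enumerate}
Each claim compares the first factors in two factorizations of $\sU$, both compatible with crystal operators. The operator $\tilde f_s$, which changes $s+1$ into $s$, is inverse to $\tilde e_s$. The operator $\tilde e_s$ acts on the first factor exactly when this factor has as many unpaired letters $s$ as the whole word. So equality of first factors is preserved by every $\tilde e_s$. Allowing repeated letters, it therefore suffices to check the claims when $\sU$ is killed by all $\tilde f_s$, that is, when each row $s$ of $\sU$ is filled with the letter $s$.

For this $\sU$, reverse insertion shows that the columns of $\sT'$ of length $\ell$ equal $[\ell]$, with one exception for each $\ell<h$. The last column of such a length is $[\ell+1]\setminus\{\ell'+1\}$, where $\ell'\ge0$ is the next smaller length.

In case (a), the first two columns of length $k$ pass to the front as $[k][k]$. Indeed, if the second is exceptional, then $k<h-1$, and it becomes $[k]$ on passing through the exceptional column of the next larger length. In case (b), they pass to the front unchanged, as $[k]\,([k+1]\setminus\{j+1\})$, while $\beta=j+1$. This proves both claims.

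\emph{Step 3: the inequality.}
We must show that $\sigma(\sC)-k\le\rho(\sT)$. Step 1 gives this in case (a), and also in case (b) if $\sigma(\sC)<\sigma(\sD)$. Assume then that we are in case (b) with $\sigma(\sC)=\sigma(\sD)$.

It follows that $\beta>p$. Moreover, a longest decreasing subword of $K_1(K_2\setminus\beta)$ in $(p,q]$ uses no letter of $K_2$ larger than $\beta$, since otherwise $\beta$ could be added to it. Let $K_2^\circ$ be the set of letters of $K_2$ matched by $K_3$. It contains every letter of $K_2$ smaller than $\beta$. Hence $\sigma(K_1K_2^\circ)\ge\sigma(\sC)$.

Now compute $\pr_j\sU=F_1F_2$. Passing $K_3$ through $K_2$ gives the left column $K_2^\circ$. Passing this through $K_1$ gives $K_1K_2^\circ=F_1K$, with $|K|=k$. The column $K_4$ passes last through $K$, so $F_2\subset K$. Thus $F_1F_2$ arises from $F_1K$ by deleting $k-j$ letters, and
\[
\rho(\sT)\ge\sigma(F_1F_2)-j\ge\sigma(K_1K_2^\circ)-k\ge\sigma(\sC)-k.\qedhere
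\]
\end{proof}

\begin{proposition}\label{linear}
Every $B$-stable linear subspace $Z\subset\fu$ is standard.
\end{proposition}
\begin{proof}
The space $Z$ is defined by the vanishing of the upper left $p\times q$ blocks, for $(p,q)$ in some set $\Lambda$ of pairs $p\le q$. Put
\[
C_k=\{b\mid\sigma_{p,q}(b)\le k\text{ for all }(p,q)\in\Lambda\}.
\]
By Lemma~\ref{minors}, $C_k$ is closed and $C_k^\perp$ vanishes on $Z$. By Lemma~\ref{count}, it suffices to show that $A_L/\cJ_L\to\gr\kk[Z]$ is injective. The dimensions on both sides are independent of $\kk$, so we take $\kk=\mathbb C$.

Consider first a weight in which no index is repeated. The monomials of this weight in $\kk[Z]$ are the perfect matchings with no arc $i<z$ satisfying $i\le p$ and $z\le q$ for some $(p,q)\in\Lambda$.

Suppose a matching has such an arc, and apply the insertion of \S\ref{insertion}. Just after this arc is inserted, all letters are $\le q$, and the first column has a letter $\le p$. The first two columns, of length $k$ say, then have $\sigma_{p,q}>k$: count this letter and the whole second column. So $\rho>0$ at that stage. By Lemma~\ref{monotone}, the final tableau is not good. Hence there are at most as many good tableaux as monomials, and the map is injective in this weight.

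For a general weight of degree $\delta$, replace each index by $2\delta$ consecutive copies, and each $(p,q)$ by $(2\delta p,2\delta q)$. For the enlarged space, the degree $\delta$ part of the kernel is a polynomial representation of $(GL_{2\delta})^d$ of total degree $2\delta$. A non-zero such representation has a weight with no repeated index. So this kernel is zero. Restricting to weights supported on one copy of each index recovers the original tableaux and monomials, which are therefore equal in number.
\end{proof}

\begin{proposition}\label{sym}
Let $Z\subset\fu$ be a $B$-variety, and let $s_Z(p,q)$ be the generic rank on $Z$ of the upper left $p\times q$ block. Then $Z$ is standard, and $N_k(Z)=C_k(Z)^\perp$ for $k\ge1$, where
\[
C_k(Z)=\{b\in\cB_L(\lambda_k)\mid\sigma_{p,q}(b)\le k+s_Z(p,q)\text{ for all }p\le q\}.
\]
\end{proposition}
\begin{proof}
The variety $Z$ arises from a $B$-stable linear subspace by applying minimal parabolic subgroups of $L$. To see this, let $s$ be the generic rank on $Z$. Apply the argument of Lemma~\ref{fibre} to the bundle of pairs $(F,x)$ with $\dim F=s$ and $\im x\subset F$. This reduces us to the closure of a Borel orbit in $GL_s/O_s$. By \cite[\S4]{RS}, each such closure arises from a closed orbit by applying minimal parabolic subgroups. The only closed orbit is that of the antidiagonal matrix, and it is dense in a linear space.

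Lemma~\ref{minors} gives $C_k(Z)^\perp\subset N_k(Z)$ for every $Z$. For linear $Z$, equality holds by the proof of Proposition~\ref{linear}. By Proposition~\ref{raise}, it remains to show that $C_k(P_iZ)\subset D_iC_k(Z)$. As $C_k(P_iZ)$ is closed, it suffices to show that any $b\in C_k(P_iZ)$ at the top of its $i$-string lies in $C_k(Z)$.

If $p,q\ne i$, the required bound holds because $s_{P_iZ}(p,q)=s_Z(p,q)$. Adding a row or a column raises rank by $0$ or $1$. So the other bounds follow from these inequalities for $b$:
\begin{align*}
\sigma_{i,q}&\le\max(\sigma_{i-1,q},\ \sigma_{i+1,q}-1)&&(q>i),\\
\sigma_{p,i}&\le\max(\sigma_{p,i-1},\ \sigma_{p,i+1}-1)&&(p<i),\\
\sigma_{i,i}&\le\max(\sigma_{i-1,i-1},\ \sigma_{i-1,i+1}-1,\ \sigma_{i+1,i+1}-2).
\end{align*}
If $i$ does not occur in $b$, the first term of each maximum suffices. If $i+1$ occurs in both columns, the last term suffices.

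Otherwise, since $b$ is a top, $i+1$ and $i$ occur once each, in this order. Then $\sigma_{i-1,i+1}=\sigma_{i,i}+1$, which gives the third line. In the first line, the last term suffices if some longest decreasing subword in $(i,q]$ avoids $i+1$. If none does, append $i$ to one, and the first term suffices. In the second line, the first term suffices if some longest decreasing subword in $(p,i]$ avoids $i$. If none does, prepend $i+1$ to one, and the last term suffices.
\end{proof}

With Lemma~\ref{minors}, this proposition contains the primality of the symmetric determinantal ideals considered in \cite{MP}. Our induction needs the stronger statement about $\gr\cI(Z)$.

\begin{proof}[Proof of Theorem~\ref{A}]
By Propositions~\ref{notC} and~\ref{sym}, every $B$-variety in $\fu$ is standard. By Lemma~\ref{fibre} and Proposition~\ref{raise}, so is every $B$-variety $Z\subset T^*X$. This gives the first assertion.

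Since $\pi^*\cO_X(1)$ is ample, $\cI(Z)$ generates the ideal sheaf of $Z$. The elements of $N_0(Z)$ are sections on $X$ that vanish on $\pi(Z)$. For $k\ge1$, Lemma~\ref{good} shows that the elements of $N_k(Z)$ come from functions on $\fg$ that vanish on $\mu(Z)$. So the scheme $\pi^{-1}(\pi(Z))\cap\mu^{-1}(\mu(Z))$ is contained in $Z$. The reverse inclusion is clear.
\end{proof}

The generators are explicit. If $w=s_{i_1}\cdots s_{i_l}$ is reduced, then
\[
N_k(\con)=(D_{i_1}\cdots D_{i_l}C_k)^\perp,
\]
where the $C_k$ are the sets attached above to the linear space $\fu\cap w^{-1}\fu_B$.

\section{Orbital Varieties}

In this section, we prove Theorem~\ref{C}. The spaces $N_k(Z)$ need not be spanned by minors. We show by induction on $n$ that they lie in the ideal generated by the required minors.

\subsection{Forced Minors}
Let $G=SL_n$ or $Sp_n$, with $B$ upper triangular. In type C, the form pairs $e_a$ with $e_{\bar a}$, where $\bar a=n+1-a$. Take $d=\lceil n/2\rceil$, so that $\cO=\mu(T^*X)$. Every $B$-variety $Z\subset\cO$ is the image of one in $T^*X$. By Theorem~\ref{A}, its ideal in $\kk[\cO]$ is generated by the adapted modules $N_k(Z)\subset H_k$, $k\ge1$.

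Let $\rk_Z(i,j)$ be the generic rank on $Z$ of the submatrix with rows $(i,n]$ and columns $[j]$. For $Z\subset\fu_B$, this agrees with the earlier definition. Call a $k\times k$ minor $\Delta_{I,J}$ \emph{forced} by $(i,j)$ if
\[
|I\cap(i,n]|+|J\cap[j]|>k+\rk_Z(i,j).
\]
By Laplace expansion, it lies in the ideal of minors of size $\rk_Z(i,j)+1$ of that submatrix. For $Z\subset\fu_B$, forced minors thus lie in the ideal described in Theorem~\ref{C}. It suffices to prove that they generate the ideal of $Z$.

\begin{lemma}\label{plucker}
Consider the Schubert variety indexed by a $k$-subset $u$, in the Grassmannian of $k$-planes or of isotropic $k$-planes. The elements of $H(\omega_k)$ that vanish on it are spanned by the $p_I$ with $I\not\le u$.
\end{lemma}
\begin{proof}
This is classical in type A. In type C it is part of standard monomial theory, cf.\ \cite{DC}; we include an argument. We must show that a weight vector $\xi\in V(\omega_k)\subset\wedge^k\kk^n$ which involves only $e_I$ with $I\le u$ lies in the Demazure module.

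Put $z_a=e_a\wedge e_{\bar a}$ for $a\le d$. The weight space has a basis
\[
\xi_D=e_{I_0}\wedge\prod_{(a<b)\in D}(z_a-z_b).
\]
Here $I_0$ is the isotropic set given by the weight. The diagram $D$ runs over the non-crossing sets of $(k-|I_0|)/2$ arcs on the indices of weight zero, with no free point below an arc.

The left endpoints determine $D$, and give the entrywise smallest monomial of $\xi_D$. The right endpoints also determine $D$, and give the largest. The condition $I\le u$ consists of upper and lower bounds on the numbers of factors $z_a$ with $a\le m$, for various $m$. By triangularity, every $\xi_D$ occurring in $\xi$ satisfies these bounds.

For such $D$, consider the isotropic set $I_D=I_0\cup\bigcup_{(a<b)\in D}\{b,\bar a\}$. On $[d]$ it agrees with the monomial of right endpoints, and on $(d,n]$ with that of left endpoints. Hence $I_D\le u$. Applying the positive root vectors of weights $\epsilon_a-\epsilon_b$ to $e_{I_D}$ gives $\pm\xi_D$.
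\end{proof}

\subsection{Conditions on the Image and the Kernel}\label{K}
The module $H_k$ is the Cartan product $H^{\rm row}\cdot H^{\rm col}$ of two spaces of Pl\"ucker coordinates. Indeed, on matrices of rank $k$, the minor $\Delta_{I,J}$ is the product of the coordinate $p_I$ of $\im x$ and the coordinate $p_J$ of $\im x^{\mathsf t}$. Set
\[
K^{\rm row}=\{p\in H^{\rm row}\mid p\cdot H^{\rm col}\subset N_k(Z)\}.
\]
Define $K^{\rm col}$ in the same way, and put
\[
\cK_k(Z)=K^{\rm row}\cdot H^{\rm col}+H^{\rm row}\cdot K^{\rm col}.
\]

The $k$-planes in $\im x$, for generic $x\in Z$, form an irreducible $B$-stable set, or an empty one. In the first case its closure is the Schubert variety with
\[
|u\cap(i,n]|=\min(k,\rk_Z(i,n))\quad\text{for all }i.
\]
The space $K^{\rm row}$ consists of the forms vanishing on this set, so it is adapted. The same applies to $K^{\rm col}$. From Lemma~\ref{plucker}, Corollary~\ref{formal} and Lemma~\ref{key} respectively, we get:
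\begin{enumerate}
\item $\cK_k(Z)$ is spanned by the minors forced by pairs $(i,n)$ or $(0,j)$;
\item $\cK_k(Z)$ is adapted, and $\cK_k(P_iZ)=\partial_i\cK_k(Z)$;
\item $\cK_k(\fu)=N_k(\fu)$.
\end{enumerate}

\subsection{Removing the First Row}
Assume $n\ge3$. Let $G'$ be the subgroup $SL_{n-1}$ or $Sp_{n-2}$ obtained by omitting the first simple root, and let $L'=L\cap G'$. Put $Y=G'\fu\subset\cO$. This $B$-variety arises from $\fu$ by applying various $P_i$ with $i\ne1$. So $N_k(Y)=\cK_k(Y)$, by \S\ref{K}.

For $x\in Y$, the first column is zero, and in type C so is the last row. Let $x'\in\operatorname{Lie}G'$ be the block of $x$ belonging to $G'$, and let $y$ be the part of the first row above $x'$. In type C, put $c=x_{1n}$; this is a $G'$-invariant free coordinate on $Y$.

For a $B$-variety $Z\subset Y$, let $Z'$ be its image under $x\mapsto x'$. This map is the limit of conjugation by a cocharacter $\chi$ of $T$. Hence $Z'=Z\cap\operatorname{Lie}G'$ is closed. We have $(P_iZ)'=(P_i\cap G')Z'$ for $i\ne1$.

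The dual of $H_k|_Y=H_k/N_k(Y)$ is a based $G'$-module. Under $\chi$, the space $H_k|_Y$ splits into summands $H_k^t$, spanned by the minors of degree $t$, where $y$ has degree $1$ and $c$ has degree $2$. In characteristic zero, $(H_k^t)^*$ is generated by the corresponding summand of $V_L(\lambda_k)$, which is zero or simple over $L'$. So in any characteristic, $(H_k^t)^*$ is zero or a Weyl module with its canonical basis. The highest weights are
\begin{align*}
&\omega_k+\omega_k^*,\quad\omega_{k-1}+\omega_k^*&&\text{in type A, for }t=0,1,\\
&2\omega_k,\quad\omega_{k-1}+\omega_k,\quad2\omega_{k-1}&&\text{in type C, for }t=0,1,2.
\end{align*}

\begin{lemma}\label{L}
There are submodules $\cL_k(Z)\subset H_k|_Y$, adapted for $G'$ and defined for all $B$-varieties $Z\subset Y$, with the following properties.
\begin{enumerate}
\item $\cL_k(Z)$ lies in the ideal of $\kk[Y]$ generated by the ideal of $Z'$.
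\item $\cL_k(P_iZ)=\partial_i\cL_k(Z)$ for $i\ne1$.
\item $\cL_k(Z)$ contains the minors forced by pairs $(i,j)$ with $i>0$ and $j<n$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $H'_s$ be the span of the $s\times s$ minors on the square-zero variety of $G'$, with $H'_0=\kk$. Let $F$ be the span of the entries of $y$. Write $Q_{s,t}$ for the image of the multiplication map $H'_s\otimes S^tF\to\kk[Y]$.

The dual of $Q_{s,t}$ is the $G'$-module generated by the evaluations at points of $\fu$. On $\fu$, the variables $x'$ and $y$ are independent. So these evaluations span the top eigenspace of the based module $(H'_s\otimes S^tF)^*$ for the connected centre of $L'$. That eigenspace is spanned by a closed set. By Lemma~\ref{string} and its proof, $Q_{s,t}^*$ is a based submodule. Its highest weights are those of the top eigenspace, and are given by Pieri's rule for $L'$.

Laplace expansion gives $G'$-equivariant inclusions
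\[
H_k^0\subset Q_{k,0},\qquad H_k^1\subset Q_{k-1,1},\qquad H_k^2\subset c\,Q_{k-1,0}\oplus Q_{k-2,2}.
\]
Consider a non-zero component of one of these maps. By Pieri's rule, the weight listed above for its source is the least highest weight of the relevant $Q_{s,t}^*$, and occurs once. The dual map kills the based submodule formed by the higher weights. It is therefore a scalar multiple of a based quotient map.

Let $\cL_k(Z)$ consist of the elements whose component in each $Q_{s,t}$ lies in the image of $N_s(Z')\otimes S^tF$. For $s=0$, we read this image as zero. Then (1) is clear. Corollary~\ref{formal} shows that $\cL_k(Z)$ is adapted and satisfies (2).

For (3), expand a forced minor along the first row, and in type C along the last column, whenever these occur. Each expansion lowers the size by one, and lowers $|I\cap(i,n]|+|J\cap[j]|$ by at most one. So the resulting minors of $x'$ are still forced, and vanish on $Z'$.
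\end{proof}

\begin{proposition}\label{split}
Let $Z=P_{i_1}\cdots P_{i_l}Z_0\subset Y$, where $Z_0\subset\fu$ is a $B$-variety and no $i_j$ equals $1$. Then
\[
N_k(Z)|_Y=\cK_k(Z)|_Y+\cL_k(Z).
\]
\end{proposition}
\begin{proof}
All three modules are adapted for $G'$, and transform by $\partial_i$ when $P_i$ is applied. By Corollary~\ref{formal}, we may assume that $Z\subset\fu$. The inclusion $\supset$ is clear, and $N_k(\fu)=\cK_k(\fu)\subset\cK_k(Z)$. Every forced minor lies in one of the two summands. It is thus enough to show that $N_k(Z)/N_k(\fu)$ is spanned by forced minors.

In type C, this follows from Proposition~\ref{sym} and Lemma~\ref{minors}. In type A, the minors on $\fu$ have distinct weights, and $Z$ is a matrix Schubert variety, defined by its rank conditions \cite{F1}. Suppose $\Delta_{I,J}$ is not forced. The matrix with ones on the diagonal of $I\times J$ and zeros elsewhere then satisfies these conditions. So $\Delta_{I,J}$ does not vanish on $Z$.
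\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
For $n\le2$, the variety $Z$ is $0$ or $\fu_B$, and the claim is clear. Let $n\ge3$. Every $x\in Z$ kills $e_1$, so there is a $V\in X$ with
\[
\im x+\kk e_1\subset V\subset\ker x.
\]
In type A this uses $d=\lceil n/2\rceil$; in type C, the left side is isotropic. Hence $Z$ is the image of a $B$-variety lying over some $X_w$ with $w(1)=1$. By Lemma~\ref{fibre}, Proposition~\ref{split} applies to $Z$.

Let $\cI^0\subset\kk[\cO]$ be generated by the minors forced for $Z$. It contains every $\cK_k(Z)$, hence every $N_k(Y)$, hence the ideal of $Y$. By induction, the ideal of $Z'$ is generated by forced minors of $x'$, and these are forced for $Z$. So the image of $\cI^0$ in $\kk[Y]$ contains every $\cL_k(Z)$. By Proposition~\ref{split}, $\cI^0$ contains every $N_k(Z)$. These generate the ideal of $Z$.
\end{proof}

\section{Equations for the Conormal Variety in Types A and C}

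In this section, we compute the ranks on a conormal variety, and compare the result with \cite{Si}. In type A, the integer $d$ is again arbitrary.

\begin{proof}[Proof of Theorem~\ref{B}]
Put $Z=\mu(\con)=\overline{B\cdot(\fu_B\cap w\fu)}$. By Theorems~\ref{A} and~\ref{C} and Lemma~\ref{plucker}, it suffices to show that $\rk_Z(i,j)=\rk_w(i,j)$. These ranks are $B$-invariant, so we compute them on $\fu_B\cap w\fu$.

For $x$ in this space, $x_{ab}\ne0$ implies that $a<b$, $a\in\Omega$ and $b\notin\Omega$. For each $m$, the non-zero entries of $x_{(i,j]}$ are therefore covered by the rows $(i,m]\cap\Omega$ and the columns $(m,j]\setminus\Omega$. This gives $\rk_Z\le\rk_w$.

Conversely, read the elements of $\Omega$ as opening brackets, and the other indices as closing brackets. Let $x$ have an entry $\pm1$ at each matched pair, and zeros elsewhere. In type C, the matching is symmetric, so the signs can be chosen with $x\in\fg$. The rank of $x_{(i,j]}$ is the number of pairs contained in $(i,j]$.

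Let $m$ be the last closing bracket that is unmatched within $(i,j]$, or $m=i$ if there is none. Every pair in $(i,j]$ lies on one side of $m$. The pairs on the left are counted by their opening brackets, and those on the right by their closing brackets. So the rank is $|(i,m]\cap\Omega|+|(m,j]\setminus\Omega|\ge\rk_w(i,j)$.
\end{proof}

\begin{example}\label{counter}
Let $n=10$, $d=5$, and $\Omega=\{1,3,6,7,9\}$. In the notation of \cite{Si},
\[
(t_i)=(0,1,3,7,9,10),\quad(r_0,\dots,r_4)=(0,1,2,4,5),\quad(c_1,\dots,c_5)=(0,1,3,4,5).
\]
The conditions stated there are $V\in X_w$ and
\[
\rk x_{(t_j,t_i]}\le\min(r_{i-1}-r_j,\ c_i-c_{j+1}).
\]
We impose them for all $0\le j<i\le5$. Take
\[
V=\langle e_1,e_2,e_3,e_6,e_7\rangle,\qquad x=E_{1,4}+E_{2,5}+E_{3,8}-E_{6,9}-E_{7,10}.
\]
This is a point of $T^*X$ over $X_w$, for both the usual and the symplectic Grassmannian. The blocks $x_{(t_{i-1},t_i]}$ vanish. The remaining ranks and bounds are as follows.
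\begin{center}\footnotesize\setlength{\tabcolsep}{3pt}
\begin{tabular}{c|cccccccccc}
block&$(0,3]$&$(0,7]$&$(0,9]$&$(0,10]$&$(1,7]$&$(1,9]$&$(1,10]$&$(3,9]$&$(3,10]$&$(7,10]$\\\hline
rank&0&2&4&5&1&3&4&1&2&0\\
bound&1&2&4&5&1&3&4&1&2&1
\end{tabular}
\end{center}
All the conditions hold. However, the choice $m=5$ gives $\rk_w(0,10)\le4$, while $x$ has rank $5$. Hence $(V,x)\notin\con$.
\end{example}

\begin{thebibliography}{LaS}
\bibitem[AJ]{AJ} H.~H. Andersen and J.~C. Jantzen, \emph{Cohomology of induced representations for algebraic groups}, Math. Ann. 269 (1984).
\bibitem[BL]{BL} E. Bogdanova and D. Lee, \emph{Normality of closures of conormal bundles to Schubert cells for $\mathrm{GL}_n$}, arXiv:2611.02261.
\bibitem[BM]{BM} N. Barnea and A. Melnikov, \emph{B-orbits of square zero in nilradical of the symplectic algebra}, Transform. Groups 22 (2017).
\bibitem[Br]{Br} M. Brion, \emph{On orbit closures of spherical subgroups in flag varieties}, Comment. Math. Helv. 76 (2001).
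\bibitem[DC]{DC} C. De Concini, \emph{Symplectic standard tableaux}, Adv. Math. 34 (1979).
\bibitem[DP]{DP} C. De Concini and C. Procesi, \emph{A characteristic free approach to invariant theory}, Adv. Math. 21 (1976).
\bibitem[F1]{F1} W. Fulton, \emph{Flags, Schubert polynomials, degeneracy loci, and determinantal formulas}, Duke Math. J. 65 (1992).
\bibitem[F2]{F2} W. Fulton, \emph{Young Tableaux}, Cambridge University Press, 1997.
\bibitem[Gr]{Gr} F. Grosshans, \emph{Contractions of the actions of reductive algebraic groups in arbitrary characteristic}, Invent. Math. 107 (1992).
\bibitem[Ja]{Ja} J.~C. Jantzen, \emph{Representations of Algebraic Groups}, 2nd ed., Amer. Math. Soc., 2003.
\bibitem[Ka]{Ka} M. Kashiwara, \emph{The crystal base and Littelmann's refined Demazure character formula}, Duke Math. J. 71 (1993).
\bibitem[KM]{KM} A. Knutson and E. Miller, \emph{Gr\"obner geometry of Schubert polynomials}, Ann. of Math. 161 (2005).
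\bibitem[LaS]{LaS} A. Lascoux and M.-P. Sch\"utzenberger, \emph{Keys and standard bases}, in Invariant Theory and Tableaux, Springer, 1990.
\bibitem[Li]{Li} P. Littelmann, \emph{A Littlewood--Richardson rule for symmetrizable Kac--Moody algebras}, Invent. Math. 116 (1994).
\bibitem[LS]{LS} V. Lakshmibai and R. Singh, \emph{Conormal varieties on the cominuscule Grassmannian}, arXiv:1712.06737.
\bibitem[Lu]{Lu} G. Lusztig, \emph{Introduction to Quantum Groups}, Birkh\"auser, 1993.
\bibitem[Me]{Me} A. Melnikov, \emph{Description of B-orbit closures of order 2 in upper-triangular matrices}, Transform. Groups 11 (2006).
\bibitem[MP]{MP} E. Marberg and B. Pawlowski, \emph{Ideal transition systems}, arXiv:2412.17320.
\bibitem[MT]{MT} V.~B. Mehta and V. Trivedi, \emph{The variety of circular complexes and F-splitting}, Invent. Math. 137 (1999).
\bibitem[MZ]{MZ} E. Marberg and Y. Zhang, \emph{Insertion algorithms for Gelfand $S_n$-graphs}, arXiv:2212.13373.
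\bibitem[RS]{RS} R.~W. Richardson and T.~A. Springer, \emph{The Bruhat order on symmetric varieties}, Geom. Dedicata 35 (1990).
\bibitem[Sc]{Sc} W. Schmid, \emph{Die Randwerte holomorpher Funktionen auf hermitesch symmetrischen R\"aumen}, Invent. Math. 9 (1969).
\bibitem[Si]{Si} R. Singh, \emph{Conormal varieties on the cominuscule Grassmannian -- II}, arXiv:1805.12297.
\bibitem[St]{St} E. Strickland, \emph{On the conormal bundle of the determinantal variety}, J. Algebra 75 (1982).
\end{thebibliography}

\end{document}
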